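\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SC}{\operatorname{SC}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\elec}{\mathcal{E}}
\newcommand{\wmat}{\mathbf{w}}
\newcommand{\copeland}{\textsc{Copeland}}

\title{Lossless Recursion for the Metric Distortion\\ of Social Welfare Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A voting rule can rank the candidates by electing a winner, removing it, and repeating.
\citet{KAM26} studied the metric distortion of this procedure when each voter has her own known, monotone weights on the positions.
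They showed that a social choice function with distortion $\beta$ yields a ranking with distortion at most $3\beta$, and that comparing costs round by round cannot prove a bound below $2\beta$.
They asked which single-winner guarantees survive recursion.

We show that all deterministic guarantees do: \emph{the weighted recursive extension of every deterministic social choice function has exactly the same distortion as the function itself.}
In particular, Weighted Recursive \copeland{} has distortion $5$, as they conjectured.
The proof shows that a distortion bound always implies a stronger inequality, which compares the winner with candidates that have already been removed, and whose error terms cancel over the rounds.

For randomized rules the statement is false, but recursion loses at most an additive $2$.
Maximal lotteries and stable $2$-lotteries lose nothing, and give optimal rankings among rules that use only pairs and triples of candidates, respectively.
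Finally, for a shared unknown weight vector with normalized range $r$, we show that the optimal deterministic distortion is exactly $(4-r)/(4-3r)$.
\end{abstract}

\section{Introduction}

Distortion measures how much a voting rule loses by seeing rankings instead of cardinal preferences \citep{PR06}.
In the metric framework \citep{ABEPS18}, voters and candidates lie in an unknown metric space, and voters prefer closer candidates.
A decade of work has determined or bounded the distortion of most classical rules, and has found deterministic rules with the optimal distortion of $3$ \citep{GHS20,KK22}.
Almost all of this work concerns the election of one winner.

Shortlists, waitlists and recommendations require a ranking, and voters differ in how far down the ranking they care.
\citet{KAM26} brought this problem into the metric framework.
Each voter has a non-increasing weight for each position, and pays the weighted sum of her distances to the ranked candidates.
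When the weights are known, any single-winner rule $f$ can fill the positions from top to bottom, with each voter counted according to her weight on the current position.
This is \emph{Weighted Recursive $f$}.

Its analysis faces an obstacle.
The candidate that the optimal ranking places in position $j$ may have been used earlier, to please voters who no longer count at position $j$.
The guarantee of $f$ in round $j$ then appears to say nothing about that candidate.
\citet{KAM26} obtained the general bound $3\beta$ for a rule of distortion $\beta$, and an example in which $\beta$-approximate choices accumulate to a ratio of $2\beta$.
They concluded that better bounds need structural properties of the rule.
Using such properties, they proved a bound of $3$ for \textsc{FractionalVeto} and a bound of $7$ for \copeland, whose single-winner distortion is $5$.
They conjectured that $5$ is the truth, and asked in general which guarantees extend to rankings.

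\paragraph{Contributions.}
We answer this question for all deterministic rules at once.
Table~\ref{tab:results} lists our results.

\emph{1) Known Weights, Deterministic Rules.}
Our main result (Theorem~\ref{thm:main}) is that
\[
\Dist(\text{Weighted Recursive } f)=\Dist(f)
\]
for every deterministic social choice function $f$.
No property of $f$ is needed.
This proves the \copeland{} conjecture, contains the bound for \textsc{FractionalVeto}, and transfers every past or future deterministic distortion bound to rankings.
It also shows that ranking and choosing have the same optimal distortion in classes of rules, such as tournament rules, where that optimum is unknown.

The $2\beta$ example is not an obstacle because a distortion bound holds in \emph{every} consistent metric.
We apply it in an auxiliary metric built around the removed candidate and cut off at the winner.
This gives a comparison with the removed candidate, up to an error term that involves one available candidate, the \emph{anchor}.
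We then choose the anchors so that the errors have a non-positive sum for every voter.

\emph{2) Known Weights, Randomized Rules.}
The auxiliary metric depends on the winner, so the argument does not apply to lotteries.
This limitation is real: some randomized rule has strictly larger distortion after recursion.
The loss is at most an additive $2$ for every rule.
For maximal lotteries and stable $2$-lotteries there is no loss, and we obtain distortion $3$ and $7/3$.

\emph{3) Identical Weights.}
For a shared unknown weight vector with normalized range $r$, \citet{KAM26} placed the optimal deterministic distortion between $(4-r)/(4-3r)$ and $1+2r$.
We show that their lower bound is exact.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Weights & Underlying rule & \citet{KAM26} & This paper\\
\midrule
Known & Any deterministic $f$ & $\le 3\beta$ & $\beta$ (exact)\\
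Known & \copeland & between $5$ and $7$ & $5$ (exact)\\
Known & Any randomized $f$ & -- & $\le\beta+2$; can exceed $\beta$\\
Known & Maximal lottery & -- & $3$ (optimal for pairs)\\
Known & Stable $2$-lottery & -- & $7/3$ (optimal for triples)\\
Identical & \textsc{PluralityVeto} & $\le 1+2r$ & $\frac{4-r}{4-3r}$ (optimal deterministic)\\
\bottomrule
\end{tabular}
\caption{Distortion of recursive rules. Here $\beta=\Dist(f)$, and $r$ is the normalized range of the shared weight vector.}
\label{tab:results}
\end{table}

\paragraph{Related Work.}
The closest work is \citet{KAM26}.
We use their model, their idea of treating a removed candidate as a reference point, and their summation by parts over positions.
The position-weighted objective is due to \citet{BPQ19}, who studied it under normalized utilities.
\citet{GHK18} showed that recursion preserves distortion for committee selection, where all voters have the same $0/1$ weights.
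There the electorate is the same in every round, and the obstacle above does not arise.

Our auxiliary metrics are the \emph{biased metrics} of \citet{CR22} and \citet{CRWW24}.
Those works use them to describe the worst case of one election.
We use them to derive new inequalities from a given distortion bound.

For randomized single-winner rules, the optimal distortion lies between $2.1126$ \citep{CR22} and $2.1248$ \citep{Cai26}.
The upper bound comes from a generalization of stable lotteries \citep{CJMW20,CRTW25}.
\citet{Cai26} also proved that stable $2$-lotteries have distortion $7/3$.
Our analysis of stable lotteries adapts their voter-by-voter argument and the telescoping potential of \citet{Shah26}, and uses the rank line of \citet{CLRVW25}.
What we add there is the comparison with removed candidates.

\section{Preliminaries}

We write $z^+=\max\{z,0\}$. A \emph{lottery} is a probability distribution over candidates, and we identify a candidate with the lottery that always selects it.

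\paragraph{Elections.}
An election $\elec$ has a finite set $V$ of voters, a set $C$ of $m$ candidates, and a strict ranking $\succ_v$ of $C$ for each voter $v$.
We write $a\succeq_v b$ if $a=b$ or $a\succ_v b$.
A \emph{weighted election} $(A,\mu)$ restricts the rankings to a nonempty set $A\subseteq C$ and gives each voter a mass $\mu_v\ge0$.
An ordinary election is the case $A=C$ and $\mu\equiv1$.

\paragraph{Metric Distortion.}
Metrics may assign distance zero to distinct points.
A metric $d$ on the voters and candidates is \emph{consistent} if $a\succ_v b$ implies $d(v,a)\le d(v,b)$.
Given masses $\mu$, let
\[
\SC(c)=\sum_{v}\mu_v\,d(v,c),\qquad
\SC(b,c)=\sum_{v}\mu_v\min\{d(v,b),d(v,c)\}.
\]
A lottery $p$ on $A$ has \emph{distortion at most $\beta$} in $(A,\mu)$ if $\E_{c\sim p}\SC(c)\le\beta\,\SC(b)$ for every consistent metric and every $b\in A$.
Throughout, $\beta\ge1$.
A social choice function $f$ maps each election to a candidate or, if it is randomized, to a lottery.
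Its distortion $\Dist(f)$ is the least $\beta$ that bounds the distortion of all its outputs.

\paragraph{The Model.}
A \emph{weight profile} $\wmat$ gives each voter $v$ weights $w_{v1}\ge\dots\ge w_{vm}\ge0$.
The cost of a ranking $\sigma=(c_1,\dots,c_m)$ is
\[
\SC(\sigma)=\sum_{j=1}^m\SC_j(c_j),\qquad\text{where }\ \SC_j(c)=\sum_v w_{vj}\,d(v,c).
\]
A possibly random ranking $\sigma$ has distortion at most $\beta$ if $\E\,\SC(\sigma)\le\beta\,\SC(\tau)$ for every consistent metric and every ranking $\tau$.
A social welfare function with known weights maps $(\elec,\wmat)$ to such a ranking.
Its distortion is the least $\beta$ that is valid for all inputs.

\paragraph{Recursion.}
Let $A_j=C\setminus\{c_1,\dots,c_{j-1}\}$.
\emph{Round $j$} is the weighted election on $A_j$ with masses $\mu_v=w_{vj}$.
\emph{Weighted Recursive $f$} obtains $c_j$ by applying $f$ to round $j$, after replacing the voters by the smallest numbers of identical copies that are proportional to their masses.
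As in \citet{KAM26}, this requires rational weights.
If all masses are zero, the choice is arbitrary.
Since the copies of a voter may be placed at her location, the output of $f$ has distortion at most $\Dist(f)$ in every round.
Rules that are defined directly on weighted elections need neither copies nor rational weights.

\paragraph{Single-Winner Review.}
An \emph{offset vector} on $A$ is a vector $y\in\R_{\ge0}^A$ with at least one zero entry.
For a voter $v$ and $c\in A$, define
\[
s_v(c)=\min\{y_k : k\in A,\ c\succeq_v k\},\qquad
\Delta_v=\max\{y_i-y_k : i,k\in A,\ i\succeq_v k\}.
\]
The following characterization is known. We include its short proof, since everything below rests on it.

\begin{lemma}[\citealp{CR22,CRWW24}]\label{lem:offset}
A lottery $p$ has distortion at most $1+2\lambda$ in $(A,\mu)$ if and only if every offset vector satisfies
\begin{equation}\label{eq:offset}
\sum_v\mu_v\,\E_{c\sim p}\,s_v(c)\le\lambda\sum_v\mu_v\Delta_v .
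\end{equation}
\end{lemma}

\begin{proof}
Let $y$ be an offset vector with $y_b=0$, and set $d'(v,c)=\Delta_v/2+s_v(c)$.
These values are consistent with the rankings.
Since $y_c-\Delta_v\le s_v(c)\le y_c$, all voters $u,v$ and candidates $c,k$ satisfy
\[
d'(v,k)+d'(u,k)+d'(u,c)\ \ge\ \frac{\Delta_v}2+\frac{\Delta_u}2+\Bigl(y_c-\frac{\Delta_u}2\Bigr)\ \ge\ d'(v,c).
\]
Hence, in the complete bipartite graph on $V\cup A$ with lengths $d'$, every edge is a shortest path, and $d'$ extends to a metric.
We have $d'(v,b)=\Delta_v/2$, so the distortion inequality for $d'$ and $b$ is exactly~\eqref{eq:offset}.

Conversely, given a consistent metric $d$ and $b\in A$, set $y_k=d(b,k)$.
The triangle inequality gives $d(v,c)-d(v,b)\le s_v(c)$ and $\Delta_v\le2d(v,b)$.
So \eqref{eq:offset} implies $\E\,\SC(c)\le(1+2\lambda)\SC(b)$.
\end{proof}

\section{Known Weights}

We first prove the main theorem and derive its consequences for specific rules.
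We then turn to randomized rules, for which the same framework applies but the single-round inequality must be checked separately.

\subsection{General Weighted Recursion}

The following property compares the winner with a candidate $x$ that need not be available.

\begin{definition}\label{def:anchored}
Let $\kappa\ge0$.
A lottery $p$ on $A$ is \emph{$(\beta,\kappa)$-anchored} in $(A,\mu)$ if, for every consistent metric on $V\cup C$, every $x\in C$ and every $b\in A$,
\begin{equation}\label{eq:anchored}
\E_{c\sim p}\SC(c)\ \le\ \beta\,\SC(x)+\kappa\Bigl(\E_{c\sim p}\SC(b,c)-\SC(b,x)\Bigr).
\end{equation}
We call $b$ the \emph{anchor}.
\end{definition}

Taking $x=b$ shows that an anchored lottery has distortion at most $\beta$.
For a single candidate, the converse also holds.

\begin{lemma}\label{lem:strengthen}
If a candidate $c$ has distortion at most $\beta$ in $(A,\mu)$, then $c$ is $\bigl(\beta,\frac{\beta+1}2\bigr)$-anchored.
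\end{lemma}

\begin{proof}
Write $\beta=1+2\lambda$, and fix $d$, $x\in C$ and $b\in A$.
Define an offset vector on $A$ by
\[
y_b=0,\qquad y_k=\min\{d(x,k),\,d(x,c)\}\quad\text{for }k\ne b.
\]
Fix a voter $v$, write $d_k=d(v,k)$ for $k\in C$, and let
\[
\varepsilon_v=\min\{d_b,d_c\}-\min\{d_b,d_x\}.
\]
We claim that
\begin{align}
s_v(c)&\ge d_c-d_x-\varepsilon_v, \label{eq:s}\\
\Delta_v&\le 2d_x+\varepsilon_v. \label{eq:delta}
\end{align}

The right side of \eqref{eq:s} equals $(d_c-d_b)^+-(d_x-d_b)^+$.
If $d_c\le d_b$, it is non-positive, and \eqref{eq:s} holds.
If $d_c>d_b$, it is at most $d_c-d_x$.
In this case every $k$ with $c\succeq_v k$ has $d_k\ge d_c$, so $k\ne b$ and $d(x,k)\ge d_c-d_x$.
This includes $k=c$.
Hence $y_k\ge d_c-d_x$ for all these $k$, which proves \eqref{eq:s}.

For \eqref{eq:delta}, first note that
\begin{equation}\label{eq:rhs}
2d_x+\varepsilon_v\ \ge\ d_x+\min\{d_b,d_c\}\ \ge\ 0 .
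\end{equation}
Let $i\succeq_v k$, so that $d_i\le d_k$.
We bound $y_i-y_k$ in three cases.
\begin{itemize}
\item If $i=b$, then $y_i-y_k\le0$, and \eqref{eq:rhs} applies.
\item If $i\ne b$ and $k=b$, then $y_i-y_k=y_i\le d_x+\min\{d_i,d_c\}\le d_x+\min\{d_b,d_c\}$, and \eqref{eq:rhs} applies again.
\item If $i,k\ne b$, then $d(x,i)-d(x,k)\le(d_x+d_i)-(d_k-d_x)\le2d_x$, and therefore $y_i-y_k\le2d_x$.
Also $y_i-y_k\le d(x,c)\le d_x+d_c$.
Together these give $y_i-y_k\le2d_x-(d_x-d_c)^+$.
The map $t\mapsto\min\{d_b,t\}$ is non-decreasing and $1$-Lipschitz, so $\varepsilon_v\ge-(d_x-d_c)^+$.
\end{itemize}
This proves \eqref{eq:delta}.
Substituting both bounds into \eqref{eq:offset}, we obtain
\[
\SC(c)-\SC(x)-\sum_v\mu_v\varepsilon_v\ \le\ 2\lambda\,\SC(x)+\lambda\sum_v\mu_v\varepsilon_v .
\]
Since $\sum_v\mu_v\varepsilon_v=\SC(b,c)-\SC(b,x)$, this is \eqref{eq:anchored} with $\kappa=1+\lambda$.
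\end{proof}

The next lemma chooses the anchors.
It is purely combinatorial, and one choice works for all voters and all prefixes.

\begin{lemma}\label{lem:anchors}
Let $\sigma=(c_1,\dots,c_m)$ and $\tau=(x_1,\dots,x_m)$ be rankings.
There are candidates $b_j\in A_j$, with $b_j$ determined by $\tau$ and $c_1,\dots,c_{j-1}$, such that for every function $a:C\to\R$ and every $K\le m$,
\[
\sum_{j=1}^K\min\{a(b_j),a(c_j)\}\ \le\ \sum_{j=1}^K\min\{a(b_j),a(x_j)\}.
\]
\end{lemma}

\begin{proof}
Let $G_j$ be the directed graph on $C$ with the arcs $x_i\to c_i$ for $i\le j$.
All in-degrees and out-degrees are at most one.
So $G_j$ is a disjoint union of paths and cycles, where an isolated vertex is a path and a loop is a cycle.

In $G_{j-1}$, the vertex $x_j$ has no outgoing arc, so it is the last vertex of a path.
Let $b_j$ be the first vertex of that path.
It has no incoming arc, which means that $b_j\in A_j$.

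Define
\[
\Phi_j=\sum_{\text{paths }P\text{ of }G_j}\bigl(a(\text{first vertex of }P)-a(\text{last vertex of }P)\bigr)^+ .
\]
Then $\Phi_0=0$ and $\Phi_j\ge0$.
We claim that
\begin{equation}\label{eq:phi}
\Phi_j-\Phi_{j-1}\ \le\ \bigl(a(b_j)-a(c_j)\bigr)^+-\bigl(a(b_j)-a(x_j)\bigr)^+ .
\end{equation}
In $G_{j-1}$, the vertex $c_j$ has no incoming arc, so it is the first vertex of a path.
If $c_j=b_j$, the new arc closes that path into a cycle, and \eqref{eq:phi} holds with equality.
Otherwise, let $e$ be the last vertex of the path starting at $c_j$.
The new arc joins two paths into one from $b_j$ to $e$, so
\[
\Phi_j-\Phi_{j-1}=\bigl(a(b_j)-a(e)\bigr)^+-\bigl(a(c_j)-a(e)\bigr)^+-\bigl(a(b_j)-a(x_j)\bigr)^+ .
\]
Now \eqref{eq:phi} follows from $(s+t)^+\le s^++t^+$.

The right side of \eqref{eq:phi} equals $\min\{a(b_j),a(x_j)\}-\min\{a(b_j),a(c_j)\}$.
Summing over $j\le K$ and using $\Phi_K\ge\Phi_0$ completes the proof.
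\end{proof}

\begin{lemma}\label{lem:recursion}
Fix $\beta$ and $\kappa$.
Suppose that, for every $j$ and every history $c_1,\dots,c_{j-1}$, the candidate $c_j$ is drawn from a lottery that is $(\beta,\kappa)$-anchored in round $j$.
Then the resulting ranking $\sigma$ has distortion at most $\beta$.
\end{lemma}

\begin{proof}
Fix a consistent metric $d$ and a ranking $\tau=(x_1,\dots,x_m)$.
Take the anchors $b_j$ from Lemma~\ref{lem:anchors}, and set
\[
\varepsilon_{vj}=\min\{d(v,b_j),d(v,c_j)\}-\min\{d(v,b_j),d(v,x_j)\}.
\]
The anchor $b_j$ is determined before $c_j$ is drawn.
We may therefore apply \eqref{eq:anchored} in round $j$, conditionally on the history, with $b=b_j$ and $x=x_j$.
Taking expectations and summing over the rounds gives
\[
\E\,\SC(\sigma)\ \le\ \beta\,\SC(\tau)+\kappa\,\E\sum_v\sum_{j=1}^m w_{vj}\,\varepsilon_{vj}.
\]
Set $w_{v,m+1}=0$.
For every voter $v$ and every outcome $\sigma$,
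\[
\sum_{j=1}^m w_{vj}\,\varepsilon_{vj}=\sum_{K=1}^m(w_{vK}-w_{v,K+1})\sum_{j=1}^K\varepsilon_{vj}\ \le\ 0,
\]
because the weights are non-increasing and each inner sum is non-positive by Lemma~\ref{lem:anchors} with $a=d(v,\cdot)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\sigma=(c_1,\dots,c_m)$ be a ranking in which every $c_j$ has distortion at most $\beta$ in round $j$.
Then $\sigma$ has distortion at most $\beta$.
Consequently, for every deterministic social choice function $f$,
\[
\Dist(\text{\emph{Weighted Recursive} }f)=\Dist(f).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:strengthen}, every $c_j$ is $\bigl(\beta,\frac{\beta+1}2\bigr)$-anchored in its round.
Lemma~\ref{lem:recursion} gives the first claim, and with it the upper bound in the second.
For the lower bound, give every voter the weights $(1,0,\dots,0)$.
Then the first position is filled by $f(\elec)$, and the cost of any ranking is the social cost of its first candidate.
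\end{proof}

Theorem~\ref{thm:main} is compatible with the $2\beta$ example of \citet{KAM26}.
The choices in that example are $\beta$-approximate in one particular metric, but they do not have distortion $\beta$.
For instance, the second choice is ranked last by every voter, so its distortion is unbounded.

\subsection{Weighted Recursive \copeland{} and Other Rules}

Weighted Recursive \copeland{} selects, in each round, a candidate of maximum out-degree in the majority tournament of that round, with ties broken arbitrarily.

\begin{corollary}\label{cor:copeland}
Weighted Recursive \copeland{} has distortion exactly $5$.
\end{corollary}

\begin{proof}
\copeland{} has distortion exactly $5$ \citep{ABEPS18}, and the upper bound holds for arbitrary real masses and tie-breaking \citep{KAM26}.
Apply Theorem~\ref{thm:main}.
\end{proof}

The first part of Theorem~\ref{thm:main} concerns one instance at a time, so it also transfers bounds that grow with $m$.
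For example, weighted recursion has distortion at most $2m-1$ for Plurality and Borda \citep{ABEPS18}, $O(\sqrt m)$ for Ranked Pairs \citep{Kem20}, and $O(\log m)$ for STV \citep{SE17}.

It also equates optimal values that are not known.
A \emph{$k$-tournament rule} sees only, for each ordered tuple of at most $k$ candidates, the fraction of voters who rank the tuple in that order \citep{CRTW25}.
Call a social welfare function a \emph{$k$-tournament function} if it sees only these fractions under the masses $(w_{vj})_{v\in V}$, for each position $j$ of positive total mass.

\begin{corollary}\label{cor:tournament}
For rational weights and every $k\ge2$, deterministic $k$-tournament functions and deterministic $k$-tournament rules have the same infimum distortion.
\end{corollary}

\begin{proof}
If $f$ is a $k$-tournament rule, then Weighted Recursive $f$ is a $k$-tournament function, and it has the same distortion.
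Conversely, the first candidate of a $k$-tournament function under the weights $(1,0,\dots,0)$ defines a $k$-tournament rule whose distortion is no larger.
\end{proof}

For $k=2$, \citet{CRTW25} placed this value between $3.1128$ and $3.9312$; see \citet{LW26} for later improvements.
All these bounds now hold for rankings.

\subsection{Randomized Weighted Recursion}

The offset vector in Lemma~\ref{lem:strengthen} is cut off at $d(x,c)$.
For a lottery, the offset vector must be fixed before $c$ is drawn.
A different choice still gives a bound.

\begin{theorem}\label{thm:plus2}
If a randomized social choice function $f$ has distortion at most $\beta$, then Weighted Recursive $f$ has distortion at most $\beta+2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:recursion}, it suffices to show that a lottery $p$ of distortion at most $\beta$ is $(\beta+2,1)$-anchored.
Fix $d$, $x$ and $b$, and set $y_k=(d(x,k)-d(x,b))^+$, so that $y_b=0$.
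For a voter $v$, write $d_k=d(v,k)$.
As in the third case of the proof of Lemma~\ref{lem:strengthen}, we have $\Delta_v\le2d_x$.
If $c\succeq_v k$, then $y_k\ge(d_c-d_x)-(d_x+d_b)$.
Hence $(d_c-d_b)^+\le s_v(c)+2d_x$.
Since $(d_c-d_b)^+=d_c-\min\{d_b,d_c\}$, Lemma~\ref{lem:offset} gives
\[
\E\,\SC(c)-\E\,\SC(b,c)\ \le\ (\beta+1)\SC(x)\ \le\ (\beta+2)\SC(x)-\SC(b,x).\qedhere
\]
\end{proof}

Some loss is unavoidable in general.

\begin{proposition}\label{prop:loss}
There is a randomized social choice function $f$ with $\Dist(f)\le7/3$ such that Weighted Recursive $f$ has distortion at least $45/19>7/3$.
\end{proposition}

\begin{proof}
Place candidates $e,a,b,c$ at the points $-2,0,1,2$ of the real line, and take three groups of voters:
\begin{center}
\begin{tabular}{@{}cccc@{}}
\toprule
Group & Size & Location & Ranking\\
\midrule
1 & 15 & $0$ & $a\succ b\succ e\succ c$\\
2 & 20 & $1/2$ & $b\succ a\succ c\succ e$\\
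3 & 7 & $1$ & $b\succ c\succ a\succ e$\\
\bottomrule
\end{tabular}
\end{center}
All of group 3 and four voters of group 2 have weights $(1,1,0,0)$.
The other voters have weights $(1,0,0,0)$.

On this election, let $f$ select $b$ with probability $8/9$ and $e$ with probability $1/9$.
On the election formed by the eleven voters with positive second weight and the candidates $a,c,e$, let $f$ select $c$.
On all other elections, let $f$ be a stable $2$-lottery, which has distortion at most $7/3$ \citep{Cai26}.

We check \eqref{eq:offset} with $\lambda=2/3$ for the two special elections.
Let $\Delta_g$ denote the value of $\Delta_v$ in group $g$.
Since some offset is zero, the offset of a voter's favorite is at most $\Delta_v$, and the value of $s_v$ at her favorite is zero.

In the first election, this gives $y_a\le\Delta_1$ and $y_b\le\Delta_2$.
Moreover, $y_c\le y_a+\Delta_3\le\Delta_1+\Delta_3$ and $y_e\le y_c+\Delta_1\le2\Delta_1+\Delta_3$.
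So the left side of \eqref{eq:offset} is at most
\[
\tfrac89\cdot15\,y_b+\tfrac19\,(15\,y_c+27\,y_e)
\ \le\ \tfrac{23}3\Delta_1+\tfrac{40}3\Delta_2+\tfrac{14}3\Delta_3
\ \le\ \tfrac23\,(15\Delta_1+20\Delta_2+7\Delta_3).
\]
In the second election, the left side is at most $4y_c\le4\Delta_3\le\frac23\cdot7\Delta_3$.
Thus $\Dist(f)\le7/3$.

On the line, $\SC_1(a)=17$, $\SC_1(b)=25$, $\SC_1(e)=101$, $\SC_2(b)=2$ and $\SC_2(c)=13$.
The recursion has expected cost at least $\frac89(25+13)+\frac19\cdot101=45$, while a ranking that starts with $a,b$ costs $19$.
\end{proof}

\subsection{Weighted Recursive Stable Lotteries}

Stable lotteries are anchored, although this does not follow from their distortion alone.

Given a lottery $p$ on $A$, the \emph{rank line} of voter $v$ divides $[0,1]$ into intervals of lengths $p_c$, ordered from her least preferred candidate to her most preferred.
Fix an integer $k\ge1$, and let
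\[
h(u)=\frac{(k+1)u^k-1}{k},\qquad\text{so that}\quad\int_0^1h=0\quad\text{and}\quad h(1)=1 .
\]
Let $h_v(c)$ be the average of $h$ over the interval of $c$, or its value there if the interval is a point.
The lottery is a \emph{stable $k$-lottery} if
\begin{equation}\label{eq:stable}
\sum_v\mu_v\,h_v(c)\le0\qquad\text{for all }c\in A.
\end{equation}
Equivalently, a random voter prefers any fixed candidate to $k$ independent draws from $p$ with probability at most $1/(k+1)$, when ties are broken uniformly.
Such a lottery always exists and can be chosen by a $(k+1)$-tournament rule \citep{CJMW20,CRTW25}.
The case $k=1$ is a maximal lottery.

Define
\[
\lambda_k=\max_{0\le u\le1}\bigl(u-h(u)\bigr),\qquad
\Psi(u)=\int_0^u\bigl(h'(s)-1\bigr)^+ds .
\]
Then $\lambda_1=1$ and $\lambda_2=2/3$.
Since $h(u)-u$ is convex, $\Psi(u)$ is zero to the left of a minimizer of $h(u)-u$, and equals $h(u)-u+\lambda_k$ to its right.
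Also, $\Psi$ is convex and $\Psi(0)=0$.
Therefore
\begin{equation}\label{eq:psi}
\Psi(1)=\lambda_k,\qquad 0\le\Psi(u)\le\lambda_k u,\qquad h(u)\ge u+\Psi(u)-\lambda_k .
\end{equation}

\begin{lemma}\label{lem:line}
Let $0\le\ell\le F\le u\le1$ with $F<1$.
Let $S$ have measure $1-F$ and satisfy $[u,1]\subseteq S\subseteq[\ell,1]$, up to sets of measure zero.
Then
\[
\frac{k}{1-F^k}\int_Sh\ \ge\ \ell+\Psi(\ell)-\Psi(u).
\]
\end{lemma}

\begin{proof}
The set $S\cap[\ell,u]$ has measure $a=u-F$.
Since $h$ is increasing,
\[
\int_Sh\ \ge\ \int_\ell^{\ell+a}h+\int_u^1h
\ =\ \frac{F(1-F^k)}k-\int_\ell^F\bigl(h(s+a)-h(s)\bigr)\,ds .
\]
If $a>0$ and $0\le s\le F$, then
\[
\frac{(s+a)^k-s^k}{(s+a)^{k-1}}
=a\sum_{i=0}^{k-1}\Bigl(\frac{s}{s+a}\Bigr)^i
\le a\sum_{i=0}^{k-1}\Bigl(\frac Fu\Bigr)^i
=u-\frac{F^k}{u^{k-1}}\le1-F^k .
\]
Hence $\frac{k}{1-F^k}\bigl(h(s+a)-h(s)\bigr)\le h'(s+a)$, which is also true when $a=0$.
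It follows that
\[
\frac{k}{1-F^k}\int_Sh\ \ge\ F-\int_\ell^Fh'(s+a)\,ds
\ =\ \ell-\int_{\ell+a}^u\bigl(h'(s)-1\bigr)\,ds
\ \ge\ \ell-\bigl(\Psi(u)-\Psi(\ell)\bigr).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:stable}
Every stable $k$-lottery is $(1+2\lambda_k,\,1+\lambda_k)$-anchored.
Hence, drawing from a stable $k$-lottery in every round gives a ranking with distortion at most $1+2\lambda_k$.
\end{theorem}

\begin{proof}
Write $\lambda=\lambda_k$, and fix $d$, $x\in C$ and $b\in A$.
For $t\ge0$, let $I_t=\{c\in A:d(x,c)\le t\}$ and $F(t)=1-p(I_t)$.
Define
\[
Q_v(t)=
\begin{cases}
\dfrac{k}{1-F(t)^k}\displaystyle\sum_{c\in I_t}p_c\,h_v(c)&\text{if }F(t)<1,\\[2.5ex]
h_v(b)&\text{if }F(t)=1.
\end{cases}
\]
This is a step function of $t$ that vanishes for large $t$.
By \eqref{eq:stable}, $\sum_v\mu_vQ_v(t)\le0$ for every $t$.

Fix a voter $v$, and write $d_c=d(v,c)$ and $z_c=d_c-d_x$.
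The triangle inequality gives $z_c\le d(x,c)\le z_c+2d_x$.
For $t\in\R$, let
\[
\ell(t)=p\bigl(\{c:z_c>t\}\bigr),\qquad u(t)=\ell(t-2d_x).
\]
On the rank line of $v$, the candidates with $z_c>t$ fill $[0,\ell(t)]$, and none of them is in $I_t$.
The candidates with $z_c\le t-2d_x$ fill $[u(t),1]$, and all of them are in $I_t$.
In particular, $\ell(t)\le F(t)\le u(t)$ for $t\ge0$.

Let $\theta=z_b^+$.
We claim that
\begin{align*}
Q_v(t)&\ge-\lambda\,u(t)&&\text{for }t\ge0,\\
Q_v(t)&\ge\ell(t)+\Psi(\ell(t))-\Psi(u(t))&&\text{for }t\ge\theta .
\end{align*}
If $F(t)<1$, both bounds follow from Lemma~\ref{lem:line} and \eqref{eq:psi}.
If $F(t)=1$, then $u(t)=1$, and the first bound follows from $h_v(b)\ge h(0)\ge-\lambda$.
If moreover $t\ge\theta$, then the interval of $b$ lies to the right of $\ell(t)$.
So $h_v(b)\ge h(\ell(t))$, and \eqref{eq:psi} gives the second bound.

Integrate the first bound over $[0,\theta]$ and the second over $[\theta,\infty)$.
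The terms involving $\Psi$ telescope, so
\begin{align*}
\int_0^\infty Q_v(t)\,dt
&\ge-\lambda\int_{-2d_x}^{\theta-2d_x}\ell(t)\,dt+\int_\theta^\infty\ell(t)\,dt-\int_{\theta-2d_x}^{\theta}\Psi(\ell(t))\,dt\\
&\ge\int_\theta^\infty\ell(t)\,dt-\lambda\int_{-2d_x}^{\theta}\ell(t)\,dt\\
&=\E\,(z_c-\theta)^+-\lambda\bigl(2d_x+\E\min\{z_c,\theta\}\bigr)\\
&=\E\,d_c-(1+2\lambda)\,d_x-(1+\lambda)\,\E\min\{z_c,\theta\},
\end{align*}
where $c\sim p$, and the third line uses $z_c\ge-2d_x$.
Finally,
\[
\min\{z_c,\theta\}\ \le\ \min\{z_c,z_b\}-\min\{0,z_b\}\ =\ \min\{d_b,d_c\}-\min\{d_b,d_x\}.
\]
Indeed, the inequality is an equality if $z_b\ge0$, and it reads $\min\{z_c,0\}\le\min\{z_c-z_b,0\}$ if $z_b<0$.
Multiplying by $\mu_v$ and summing over the voters gives \eqref{eq:anchored}.
The second claim follows from Lemma~\ref{lem:recursion}.
\end{proof}

\begin{corollary}
The optimal distortion of randomized $2$-tournament functions is $3$, and that of randomized $3$-tournament functions is $7/3$.
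Both values equal their single-winner counterparts.
\end{corollary}

\begin{proof}
The upper bounds are Theorem~\ref{thm:stable} with $k=1$ and $k=2$.
No randomized $2$-tournament rule has distortion below $3$ \citep{GKM17}, and no randomized $3$-tournament rule has distortion below $7/3$ \citep{Cai26}.
These lower bounds apply to rankings under the weights $(1,0,\dots,0)$.
\end{proof}

\section{Identical Weights}

Suppose now that all voters share one weight vector $w_1\ge\dots\ge w_m\ge0$ with $w_1>0$, which the rule does not see.
Its \emph{normalized range} is $r=1-w_m/w_1$.
\emph{Recursive $f$} uses unit masses in every round, and $\SC(c)$ denotes the cost of $c$ under unit masses.

\begin{theorem}\label{thm:identical}
If a deterministic social choice function $f$ has distortion at most $\beta$, then Recursive $f$ has distortion at most
\[
\rho=\frac{\beta+1-r}{1+\beta(1-r)}
\]
under every shared weight vector with normalized range $r$.
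\end{theorem}

\begin{proof}
If $r=0$, all rankings have the same cost, so let $r>0$.
Scale the weights so that $w_1=1$, and let $q=w_m=1-r$.
The weight vector is a convex combination of the vectors that have $K$ entries equal to $1$ followed by $m-K$ entries equal to $q$.
The coefficients are $(w_K-w_{K+1})/r$, for $1\le K<m$.
Since costs are linear in the weights, it suffices to consider one of these vectors.

Let $\sigma$ be the output and let $\tau$ be any ranking.
Let $P$ and $O$ be the sets of their first $K$ candidates, and set
\[
s=\sum_{c\in P\setminus O}\SC(c),\qquad t=\sum_{c\in O\setminus P}\SC(c).
\]
Every member of $O\setminus P$ was available whenever a member of $P\setminus O$ was chosen.
The two sets have the same size, so $s\le\beta t$.

The other candidates contribute the same amount $Z\ge0$ to both rankings.
Thus $\SC(\sigma)=Z+s+qt$ and $\SC(\tau)=Z+t+qs$.
We have $\rho=(\beta+q)/(1+\beta q)\ge1$ and
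\[
(1+\beta q)(s+qt)-(\beta+q)(t+qs)=(1-q^2)(s-\beta t)\le0 .
\]
Therefore $\SC(\sigma)\le\rho\,\SC(\tau)$.
\end{proof}

\citet{KAM26} proved that every deterministic social welfare function has distortion at least $(4-r)/(4-3r)$ on some instance with normalized range $r$.
\textsc{PluralityVeto} has distortion $3$ \citep{KK22}, so Theorem~\ref{thm:identical} matches this bound.

\begin{corollary}
For every $r\in[0,1]$, the optimal deterministic distortion under identical weights with normalized range $r$ is $(4-r)/(4-3r)$, and Recursive \textsc{PluralityVeto} attains it.
\end{corollary}

\section{Conclusion}

With known monotone weights, every deterministic rule ranks exactly as well as it elects.
Monotonicity cannot be dropped.
If each voter cares about a different single position, the problem becomes metric matching, where every ordinal mechanism has distortion $\Omega(\log m)$ \citep{ACR23}.

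The main question that we leave open is whether ranking and choosing also have the same optimal \emph{randomized} distortion.
Proposition~\ref{prop:loss} shows that this cannot follow from applying recursion to an arbitrary rule, and our bound of $7/3$ does not reach the single-winner bound of $2.1248$.
By Lemma~\ref{lem:recursion}, it would suffice to show that some optimal single-winner rule is anchored at its own distortion, with a fixed $\kappa$.
That is a question about one election at a time.

\end{document}
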